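\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\G{\mathfrak{G}}
\def\L{\mathcal{L}}
\def\X{\mathcal{X}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\g{\bm{g}}
\def\v{\bm{v}}
\def\gr{\mathrm{gr}}

\title{A converse to the $h$-function bound for the genera of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Liu bounded the $h$-function of a link in terms of the genera of disjoint surfaces that its components bound in $B^4$. We prove a converse. Every nonempty upward closed subset of $\N^n$ is the set of such genera for some link, and the link can be chosen so that Liu's bound is attained at every lattice point. More generally, every function in an explicit class is the $h$-function of a link for which Liu's inequality is sufficient, as well as necessary, for the surfaces to exist. We also give $L$-space links for which the bound on the 4-genus coming from the zeros of the $h$-function has arbitrarily large error.
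\end{abstract}

\maketitle

\section{Introduction}

Let $\L=L_1\cup\cdots\cup L_n\subset S^3$ be an oriented link which is \emph{algebraically split}, that is, whose pairwise linking numbers vanish. Write $\G(\L)\subseteq\N^n$ for the set of vectors $\g=(g_1,\dots,g_n)$ such that the $L_i$ bound disjoint, smooth, connected, oriented surfaces of genera $g_i$ in $B^4$. This set is nonempty and upward closed, and the least value of $\sum g_i$ on it is the 4-genus $g_4(\L)$. The $h$-function $h_\L\colon\Z^n\to\N$ comes from link Floer homology \cite{GN1,BG}. Put
$$f_g(v)=\max\left(0,\left\lceil\frac{g-|v|}{2}\right\rceil\right),\qquad F_{\g}(\v)=\sum_{i=1}^n f_{g_i}(v_i).$$
B.~Liu extended an inequality of Rasmussen for knots \cite{Ra} as follows.

\begin{theorem}\cite[Theorem 1.1]{Liu}\label{liu}
If $\g\in\G(\L)$, then $h_\L(\v)\le F_{\g}(\v)$ for all $\v\in\Z^n$.
\end{theorem}

Gorsky, Liu and Moore extended this to the $d$-invariants of all positive integer surgeries \cite{GLM}. For a single $\g$, the bound is attained by the split union of the torus knots $T_{2,2g_i+1}$. However, $\G(\L)$ can have many minimal elements, and Theorem \ref{liu} uses them one at a time. It leaves open whether several systems of surfaces together force a better bound, and which sets $\G(\L)$ occur. Liu determined $\G(\L)$ for certain $L$-space links, their cables and their split unions. We answer both questions for all $n$.

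\begin{definition}
A function $h\colon\Z^n\to\N$ is \emph{gentle} if it is even in each variable, takes the value $0$, and satisfies
$$h(\v+\bm e_i)\le h(\v)\le h(\v+2\bm e_i)+1\qquad\text{for all }\v\in\N^n\text{ and all }i.$$
\end{definition}

Each $F_{\g}$ is gentle, and so is any minimum of gentle functions. Our main theorem makes Liu's condition necessary and sufficient.

\begin{theorem}\label{main}
For every gentle function $h\colon\Z^n\to\N$ there is an algebraically split link $\L\subset S^3$ with $h_\L=h$, for which the following conditions on $\g\in\N^n$ are equivalent:
\begin{enumerate}
\item the components of $\L$ bound disjoint surfaces of genera $g_1,\dots,g_n$ in $B^4$;
\item $h(\v)\le F_{\g}(\v)$ for all $\v\in\Z^n$;
\item $h(\g)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{optimal}
A subset $\G\subseteq\N^n$ equals $\G(\L)$ for some link if and only if it is nonempty and upward closed. In that case
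$$\max_{\L:\ \G(\L)=\G}h_\L(\v)=\min_{\g\in\G}F_{\g}(\v),$$
and one link attains the maximum for all $\v$ simultaneously.
\end{corollary}

\begin{corollary}\label{nobetter}
For every algebraically split link $\L$ there is a link $\L'$ with $h_{\L'}\ge h_\L$ and $\G(\L')=\{\g\mid h_\L\le F_{\g}\}$. Thus every restriction on genera that follows from lower bounds on the $h$-function follows from Theorem \ref{liu}.
\end{corollary}

The link is built from one block for each minimal vector. The blocks are spliced to the components of a Brunnian link, so that capping off any one block leaves an unlink. This produces the surfaces. The difficulty is to bound $h_\L$ from below. We attach monomial ideals to links, and show that a splice adds these ideals while a split union multiplies them. The proof uses the link surgery formula of Manolescu and Ozsv\'ath \cite{MO} and Zemke's connected sum formula \cite{Z4}. The same tools were used for plumbed links in \cite{BLZ} and for satellite knots in \cite{CZZ}, and we take the description of $L$-space links by monomial modules from those papers. Whitehead doubles of Brunnian links were shown not to be slice by Levine \cite{Le}, and inequalities for the $d$-invariants of splices appear in \cite{KLT}.

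Let $\G_{HF}(\L)=\{\g\in\N^n\mid h_\L(\g)=0\}$. It contains $\G(\L)$, with equality for all the $L$-space links computed in \cite{Liu}. Equality does not hold for $L$-space links in general.

\begin{theorem}\label{lspace}
For every $p\ge2$ there is an algebraically split two-component $L$-space link $\L$ with $\left(\binom p2,1\right)\in\G_{HF}(\L)$ and $g_4(\L)\ge\binom p2+p$.
\end{theorem}

Not every $h$-function is gentle. We do not prove that the link $\L'$ of Corollary \ref{nobetter} can always be chosen with $h_{\L'}=h_\L$. We also do not decide whether the full inequality $h_\L\le F_{\g}$ characterizes $\G(\L)$ for $L$-space links.

\medskip
{\bf Organization of the paper.} Section \ref{background} collects the results that we quote on link Floer complexes, cobordism maps and surgery. In Section \ref{proof} we study bands and splices, construct the links, and prove Theorem \ref{main} and its corollaries. Section \ref{examples} contains examples and the proof of Theorem \ref{lspace}.

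\medskip
{\bf Notations and Conventions.} We put $\N=\{0,1,2,\dots\}$ and $\F=\Z/2$. The standard basis of $\Z^n$ is $\bm e_1,\dots,\bm e_n$, and $O$ is an unlink. Bands respect orientations. A \emph{fusion} is a band move joining two different components. Subcomplexes and ideals are homogeneous submodules.

\section{Background}\label{background}

\subsection{The link Floer complex}
Let $S_n=\F[W_1,Z_1,\dots,W_n,Z_n]$ and $U_i=W_iZ_i$. The link Floer complex $C(\L)$ is a finitely generated free complex over $S_n$ \cite{OS3,Z2}. It has a Maslov grading $\gr$ and an Alexander multigrading $A$, with
$$\gr(W_i)=-2,\quad \gr(Z_i)=0,\quad A(Z_i)=-A(W_i)=\bm e_i.$$
The $U_i$ induce the same map $U$ on homology. Suppose that $\L$ is algebraically split. In Alexander grading $\v$, the homology modulo $U$-torsion is $\F[U]$, with generator in Maslov grading $-2h_\L(\v)-\sum(|v_i|-v_i)$. This defines $h_\L$.

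Let $R_n=S_n/(U_i+U_j)$. It has a basis of monomials $U^kX^{\v}$, where $k\ge0$ and $X^{\v}=\prod_{v_i>0}Z_i^{v_i}\prod_{v_i<0}W_i^{-v_i}$. Write $\m_i=(W_i,Z_i)\subset R_n$, $\m=\sum\m_i$ and $\m^{\g}=\prod\m_i^{g_i}$.

The complex of the unlink is the Koszul resolution $K_n$ of $R_n$. It is the exterior algebra over $S_n$ on the span of the elements $\xi_{ij}=\xi_i+\xi_j$, where $\partial\xi_{ij}=U_i+U_j$, $\gr(\xi_{ij})=-1$ and $A(\xi_{ij})=\bm 0$. By the K\"unneth formula \cite{OS3},
\begin{equation}\label{split}
C(\L'\sqcup\L'')\simeq C(\L')\otimes_\F C(\L'')\otimes\Lambda(\xi),\qquad\partial\xi=U_1'+U_1''.
\end{equation}

Polynomial rings have finite global dimension. Hence a chain map out of a finitely generated free complex lifts, up to homotopy, through any quasi-isomorphism. We use this freely.

We need two computations. Put $\delta=\gr-\sum A_i$, so that every variable and every $\xi_{ij}$ has $\delta=-1$. The Borromean rings are alternating with signature $0$, so their complex has a model whose generators all have $\delta=-1$ \cite[Theorem 1.3]{OS3}.

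The two-bridge link $\L_k=b(4k^2+4k,-2k-1)$ is an algebraically split $L$-space link with unknotted components, and $\L_1$ is the Whitehead link \cite{YL}. Its Alexander polynomial gives $h_{\L_k}(\v)=f_k(|v_1|+|v_2|)$; see \cite[Example 4.1]{Liu}. Equivalently, $H_*(C(\L_k))\cong\m^k$. Two-component $L$-space links have formal complexes \cite[Theorem 1.2]{CZZ}, so there is a graded quasi-isomorphism
\begin{equation}\label{twobridge}
C(\L_k)\longrightarrow\m^k\subset R_2.
\end{equation}

\subsection{Cobordism maps and $d$-invariants}
We use two cases of Zemke's link cobordism maps.

\begin{theorem}\cite{Z1,Z2,Z3}\label{tqft}
Let $\L$ be algebraically split.
\begin{enumerate}
\item Let $\L'$ be a fusion of $\L$ joining $L_{n-1}$ and $L_n$, and let $S_n\to S_{n-1}$ identify the variables of these components. There is an $S_{n-1}$-linear chain map $\beta\colon C(\L')\to C(\L)\otimes_{S_n}S_{n-1}$ which preserves $A$ and lowers $\gr$ by one. It is injective on homology after setting all $Z_i=1$.
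\item Let $\Sigma=\bigsqcup\Sigma_j$ be a union of annuli from $\L$ to an algebraically split link $\L'$ in $(S^3\times[0,1])\#r\overline{\mathbb{CP}}{}^2$. Let the cohomology class $\kappa$ take the value $\pm1$ on each exceptional sphere. There is a chain map $C(\L)\to C(\L')$ which preserves $\gr$ and raises $A_j$ by $(\kappa(\Sigma_j)-\Sigma\cdot\Sigma_j)/2$. It is an isomorphism on homology after setting all $Z_i=1$.
\end{enumerate}
\end{theorem}

The gradings are given by \cite[Theorem 1.4]{Z3}. Setting $Z_i=1$ gives a graph cobordism map \cite[Theorem C]{Z2}, which in (2) is the blow-up map. In (1), the pair of pants is decorated so that both regions are discs, and the graph is a tripod together with vertical arcs. Terminating one outgoing leg of the tripod gives a left inverse, by the trivial strand relation of \cite{Z1}.

For large $\bm p$, the large surgery theorem \cite{MO,BG} gives
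\begin{equation}\label{large}
d(S^3_{\bm p}(O),\v)-d(S^3_{\bm p}(\L),\v)=2h_\L(\v).
\end{equation}
By \cite[Proposition 1.9]{GLM}, the left side is at most $2F_{\g}(\v)$ whenever $\g\in\G(\L)$, all $p_i$ are positive, and $|v_i|\le p_i/2$.

\begin{lemma}\label{blowdown}
Let $\L^+$ be algebraically split with $n+r$ components, of which the last $r$ form an unlink. Let $\L\subset S^3$ be obtained by $+1$-surgery on those $r$ components. For $(\g,\g')\in\G(\L^+)$ we have
$$h_{\L^+}(\v,\bm0)\le h_\L(\v)\le F_{\g}(\v)+F_{\g'}(\bm0).$$
\end{lemma}

\begin{proof}
We have $S^3_{\bm p}(\L)=S^3_{\bm p,\bm1}(\L^+)$, so the upper bound follows from the two facts just quoted. For the lower bound, take $q$ large and odd, and attach $-1$-framed handles along $q-1$ meridians of each of the last $r$ components. This is a negative definite cobordism to $S^3_{\bm p,q\bm 1}(\L^+)$, and the new handles span $r$ copies of the even lattice $-A_{q-1}$. Use the Spin$^c$ structure with $c_1=0$ on these lattices. By \cite[Section 9]{OS1}, the $d$-invariant rises by at least $r(q-1)/4=r\,d(S^3_q(O),0)$. Now apply \eqref{large}.
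\end{proof}

\subsection{The surgery formula for a splice}\label{surgery}
Let $P\cup c$ be algebraically split, where $P$ is an unlink with $n\ge1$ components. Choose a component $P_1$ of $P$. Denote the variables of $c$ by $W,Z$, with $U_c=WZ$. Let $A_t\subset C=C(P\cup c)$ be the part of Alexander grading $t$ with respect to $c$.

Let $\bar K_n=K_{n+1}/(Z-1)$, a complex over $S_n[U_c]$. Setting $\xi_{c1}=0$ and $U_c=U_1$ gives a quasi-isomorphism $\rho\colon\bar K_n\to K_n$. Both $C/(Z-1)$ and $C/(W-1)$ are homotopy equivalent to $\bar K_n$, with the surviving variable acting as $U_c$. The surgery formula supplies such equivalences, and hence $S_n$-linear chain maps $\Phi^\pm\colon C\to\bar K_n$, usually called $v$ and $h$. They preserve the gradings on $A_0$ and satisfy
$$\Phi^+Z=\Phi^+,\quad\Phi^+W=U_c\Phi^+,\quad\Phi^-W=\Phi^-,\quad\Phi^-Z=U_c\Phi^-.$$
They may be changed by homotopies with the same linearity, and may be composed with a common graded homotopy equivalence.

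Take two such links $\L'=P'\cup c'$ and $\L''=P''\cup c''$, with $c''$ unknotted. Let $H$ be the positive Hopf link, and form $\L'\#H\#\L''$ along $c'$ and $c''$. The \emph{splice} of $\L'$ and $\L''$ is the link $P'\cup P''$ in the $(0,0)$-surgery on the two summed components. In other words, the exteriors of $c'$ and $c''$ are glued with meridians matched to longitudes. The splice is an algebraically split link in $S^3$.

The next theorem combines the link surgery formula \cite{MO}, the connected sum formula \cite[Theorem 1.4]{Z4} in its explicit tensor product form, and the graded formula for sublinks \cite[Sections 9 and 10]{Z5}. Compare \cite[Section 5]{BLZ} and \cite[Section 1.2]{CZZ}.

\begin{theorem}\label{formula}
The complex of the splice is quasi-isomorphic, as a graded complex over $S_{n'+n''}$, to a complex $\X$ with four terms. These are
$$C(\L')\otimes_{\F[W',Z']}C(H)\otimes_{\F[W'',Z'']}C(\L'')$$
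and its localizations at $Z'$, at $Z''$, and at both. Each is completed to a direct product over the Alexander gradings $(i+\frac12,j+\frac12)$ of the two surgered components. The maps which localize at $Z'$ are $\sum_\pm\Phi^\pm\otimes\Phi_H^{\pm c'}\otimes1$, and those which localize at $Z''$ are $\sum_\pm1\otimes\Phi_H^{\pm c''}\otimes\Phi^\pm$. There is also a diagonal map into the last term. The summand $(i,j)$ of the last term has its Maslov grading shifted by $2ij-1$.
\end{theorem}

We always work with sums of homogeneous elements of $\X$. The summands of the four terms correspond to the squares, horizontal edges, vertical edges and vertices of the grid $\Z^2$. The vertices form a subcomplex, and each has homology $R_{n'+n''}$.

We make the quotient by the vertices explicit. The complex $C(H)$ is a two-step free resolution of its homology \cite{BLZ}. The homology has generators $a,b$ in Alexander gradings $\pm(\frac12,\frac12)$, with relations $W'a=Z''b$ and $W''a=Z'b$. Map $C(H)$ and its localizations to their homology. By parity, the maps $\Phi_H$ then factor through the homology. Linearity shows that, up to units which record the Alexander grading,
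$$\Phi_H^{+c'}\colon a\mapsto1,\ b\mapsto W'',\qquad\Phi_H^{-c'}\colon a\mapsto Z'',\ b\mapsto1,$$
and symmetrically for $c''$. Apply also $\rho$ on the side of $\L'$, and write $\phi^\pm=\rho\Phi^\pm$ on that side.

We obtain a chain map from $\X/(\text{vertices})$ to the following complex, which is a quasi-isomorphism on each edge. The edges from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$ are respectively
$$E_{i,j}=K_{n'}\otimes_{\F[U]}A''_j,\qquad V_{i,j}=A'_i\otimes_{\F[U]}\bar K_{n''}.$$
The squares are spanned by elements $xay$ and $xby$. For $x\in A_i'$ and $y\in A_j''$, the part of the differential from squares to edges is
\begin{align}
D(xay)={}&[\phi^+x\otimes y]_{E_{i,j}}+[\phi^-x\otimes Zy]_{E_{i,j+1}}\label{Da}\\
&+[x\otimes\Phi^+y]_{V_{i,j}}+[Zx\otimes\Phi^-y]_{V_{i+1,j}},\notag\\
D(xby)={}&[\phi^+x\otimes Wy]_{E_{i-1,j-1}}+[\phi^-x\otimes y]_{E_{i-1,j}}\label{Db}\\
&+[Wx\otimes\Phi^+y]_{V_{i-1,j-1}}+[x\otimes\Phi^-y]_{V_{i,j-1}}.\notag
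\end{align}

\section{The proof of the main theorem}\label{proof}

\subsection{Levels}
All links in this section are algebraically split.

\begin{definition}
A \emph{local map} for $\L$ is a grading-preserving $S_n$-linear chain map $\lambda\colon C(\L)\to K_n$ which is nonzero on homology. For an ideal $I\subset R_n$, let $IK_n$ be the subcomplex of elements whose coefficients all reduce to elements of $I$. The link $\L$ \emph{has level $I$} if it has a local map with image in $IK_n$.
\end{definition}

This adapts the usual notion of a local map; see for example \cite{Z6}. The condition involves all the generators of $K_n$, not only the top one. This is what allows levels to survive fusions.

A local map is an isomorphism on homology after inverting $U$, since both sides are then free of rank one over $R_n[U^{-1}]$, whose nonzero homogeneous elements are units. After setting all $Z_i=1$, it is a nonzero graded map $\F[U]\to\F[U]$ on homology, hence a homotopy equivalence.

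\begin{lemma}\label{lower}
If $\L$ has level $\sum_a\m^{\g^a}$, then $h_\L\ge\min_aF_{\g^a}$.
\end{lemma}

\begin{proof}
The top non-torsion class in Alexander grading $\v$ maps to a nonzero element of $R_n$, which must be $U^kX^{\v}$ with $k=h_\L(\v)$. This monomial lies in some $\m^{\g^a}$. So $k=\sum k_i$ with $k_i\ge0$ and $2k_i+|v_i|\ge g_i^a$, and thus $k\ge F_{\g^a}(\v)$.
\end{proof}

\begin{lemma}\label{fusion}
\begin{enumerate}
\item If $\L'$ and $\L''$ have levels $I'$ and $I''$, then their split union has level $I'I''$.
\item If $\L$ has level $I$, then every fusion of $\L$ has as a level the image of $I$ under the identification of variables $R_n\to R_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the tensor product of the local maps in \eqref{split}.

For (2), note that $K_n\otimes_{S_n}S_{n-1}=K_{n-1}\otimes\Lambda(\xi)$, where $\xi=\xi_{n-1,n}$ is now a cycle. Let $\lambda'$ be the coefficient of $\xi$ in $(\lambda\otimes1)\beta$, with $\beta$ as in Theorem \ref{tqft}(1). This is a grading-preserving chain map whose coefficients lie in the required ideal. Set all $Z_i=1$. Then $\lambda\otimes1$ is a homotopy equivalence and $\beta$ is injective on homology. So the generator of $\F[U]$ maps to the nonzero class of grading $-1$ in $\F[U]\otimes\Lambda(\xi)$, which is $\xi$. Hence $\lambda'$ is local.
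\end{proof}

Let $P\cup c$ be as in Subsection \ref{surgery}. For a local map $\lambda$, let $\lambda^+$ and $\lambda^-$ be the maps $C\to\bar K_n$ obtained by setting $Z=1$ and $W=1$ respectively. They satisfy $\lambda^-=U_c^t\lambda^+$ on $A_t$.

For an ideal $I\subset R_{n+1}$ and $t\in\{0,1\}$, put $I[t]=\{r\in R_n\mid rZ^t\in I\}$. If $I$ is generated by monomials $\mu W^pZ^q$ with $\mu\in R_n$, then
\begin{equation}\label{slice}
I[t]\text{ is generated by the monomials }\mu\,U^{\max(p,\,q-t)}.
\end{equation}
In particular $\m^k[t]\subseteq\m^{k-t}$. If $\lambda$ has image in $IK_{n+1}$, then $\lambda^+(A_t)\subseteq I[t]\bar K_n$.

\begin{lemma}\label{theta}
Given a local map $\lambda$ for $P\cup c$, we may take $\Phi^+=\lambda^+$ and $\Phi^-=\theta\lambda^-$. Here $\theta$ is a graded $S_n[U_c]$-linear automorphism of $\bar K_n$ which is the identity modulo $U_1$.
\end{lemma}

\begin{proof}
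The maps $\lambda^+$ and $\lambda^-$ induce nonzero graded maps $R_n\to R_n$ on the homology of $C/(Z-1)$ and $C/(W-1)$. So they induce homotopy equivalences with $\bar K_n$. This gives the formulas, for some graded homotopy equivalence $\theta$.

Homotopy classes of endomorphisms of $\bar K_n$ are computed by $\mathrm{Hom}(\bar K_n,R_n)$, which has zero differential. It is spanned over $R_n$ by contractions, and contraction with a $j$-covector has Maslov grading $j$. So we may take $\theta=1+\sum_{j\ge1}U_1^j\iota_{2j}$, where $\iota_{2j}$ is contraction with a $2j$-covector. The sum is nilpotent, so $\theta$ is invertible.
\end{proof}

\subsection{Splices}
Keep the notation of Subsection \ref{surgery}, and write $K'=K_{n'}$ and $K''=K_{n''}$. Then $K_{n'+n''}=K'\otimes_\F K''\otimes\Lambda(\xi)$, where $\partial\xi=u:=U_1'+U_1''$.

\begin{proposition}\label{splice}
Let $N'\subseteq K'$ and $N''\subseteq K''$ be subcomplexes. Suppose that
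\begin{enumerate}
\item the maps $\phi^\pm$ for $\L'$ can be chosen with $\phi^\pm(A_0')\subseteq N'$;
\item $\L''$ has a local map $\lambda$ with $\rho\lambda^+(A_1'')\subseteq N''$.
\end{enumerate}
Then the splice has a local map with image in $M\otimes\Lambda(\xi)$, where
$$M=N'\otimes_\F K''+K'\otimes_\F N''.$$
\end{proposition}

\begin{proof}
Multiplication by $u$ is injective on $M$, so $M\otimes\Lambda(\xi)\to M/uM$ is a quasi-isomorphism. It therefore suffices to find a graded chain map $\Psi\colon\X\to M/uM$ whose composite with $M/uM\to K'\otimes_{\F[U]}K''$ is nonzero on homology. In $M/uM$ we have
\begin{equation}\label{rule}
Up\otimes q=p\otimes Uq\qquad\text{whenever }p\in N'\text{ or }q\in N''.
\end{equation}

Apply Lemma \ref{theta} to $\L''$, and put $\psi_i^\pm=\rho\theta^{-i}\lambda^\pm$. Then
$$\rho\theta^{-i}\Phi^+=\psi_i^+,\qquad\rho\theta^{-i-1}\Phi^-=\psi_i^-,\qquad\psi_i^-=U^j\psi_i^+\text{ on }A_j''.$$
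Multiplying by powers of $Z$ or $W$, we deduce from the hypotheses that
$$\phi^+(A_i')\subseteq N'\ \ (i\le0),\qquad\phi^-(A_i')\subseteq N'\ \ (i\ge0),\qquad\psi_0^+(A_0'')\subseteq N''.$$
Define $\Psi$ by
\begin{align*}
p\otimes y&\longmapsto p\otimes\psi_0^+y&&\text{on }E_{0,0},\\
x\otimes q&\longmapsto\phi^+x\otimes\rho\theta^{-i}q&&\text{on }V_{i,0}\text{ for }i\le0,\\
x\otimes q&\longmapsto\phi^-x\otimes\rho\theta^{-i}q&&\text{on }V_{i,-1}\text{ for }i\ge1,
\end{align*}
and by zero on all other edges, on the squares and on the vertices. These maps take values in $M/uM$, and are well defined by \eqref{rule}.

Each of the three formulas agrees, as regards gradings, with the map from the edge to its endpoint $(i,0)$, where $i=0$ for $E_{0,0}$. That map lowers $\gr$ by one, and the vertex has shift $-1$. So $\Psi$ preserves the gradings. The top Maslov grading of the listed vertical edges tends to $-\infty$ as $|i|\to\infty$. So only finitely many of them contribute in each grading.

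We check that $\Psi D=0$, using \eqref{Da} and \eqref{Db}. Let $x\in A_i'$. A generator meets the support of $\Psi$ in only four cases, and in each case it meets the support twice.
\begin{itemize}
\item For $y\in A_0''$ and $i\le0$, both terms of $\Psi D(xay)$ equal $\phi^+x\otimes\psi_i^+y$.
\item For $y\in A_0''$ and $i\ge1$, both terms of $\Psi D(xby)$ equal $\phi^-x\otimes\psi_{i-1}^+y$.
\item For $y\in A_{-1}''$ and $i\ge0$, we get
$$\Psi D(xay)=\phi^-x\otimes U\psi_i^-y+U\phi^-x\otimes\psi_i^-y.$$
This vanishes by \eqref{rule}, since $\phi^-x\in N'$.
\item For $y\in A_1''$ and $i\le1$, we get
$$\Psi D(xby)=U\phi^+x\otimes\psi_{i-1}^+y+\phi^+x\otimes U\psi_{i-1}^+y.$$
This vanishes by \eqref{rule}. Indeed $\phi^+x\in N'$ if $i\le0$, and $\psi_0^+y\in N''$ if $i=1$.
\end{itemize}
Thus $\Psi$ is a chain map.

Finally, consider the horizontal edges and the vertices on the line $j=0$. They form a subcomplex of $\X$. These edges are all copies of one complex, with the same grading shift. Choose the same homogeneous non-torsion cycle $z_i$ in each of them. At a vertex, the images of the two adjacent $z_i$ are nonzero classes of the same grading in $R_{n'+n''}$, so they are homologous. Hence $\sum z_i$ can be completed to a cycle by adding chains at the vertices. The map $\Psi$ sends this cycle to $\Psi(z_0)$. This is nonzero in $H_*(K'\otimes_{\F[U]}K'')=R_{n'+n''}$, since $\lambda$ is local.
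\end{proof}

\begin{corollary}\label{levels}
\begin{enumerate}
\item If $\L'$ and $\L''$ have levels $I'$ and $I''$, then their splice has level $I'[0]+I''[1]$.
\item Suppose that $\L'$ has a local map with $\rho\lambda^+(A_0')\subseteq\m K'$. Then the splice of $\L'$ and $\L''=\L_3$ has level $\m'+(\m'')^2$. Here $\m'$ and $\m''$ are generated by the variables of $P'$ and $P''$.
\item Let $G_1\cup G_2\cup G_3$ be the splice of the Borromean rings $G_1\cup G_2\cup c'$ and $\L''=\L_3$. It has a local map with image in $\m K_3+\xi_{12}K_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check the hypotheses of Proposition \ref{splice}. In (1), take $N'=I'[0]K'$ and $N''=I''[1]K''$. The first hypothesis follows from Lemma \ref{theta}, since $\theta$ is linear.

In (2) and (3), lift \eqref{twobridge} to a local map for $\L_3$. It satisfies the second hypothesis with $N''=\m^2K_1$, because $\m^3[1]\subseteq\m^2$. In (2), take $N'=\m K'$, and use that $\theta$ is the identity modulo $U_1$. In (3), all elements of our model for the Borromean rings have $\delta\le-1$, and $\phi^\pm$ preserve $\delta$ on $A_0'$. So we can take $N'=\m K_2+\xi_{12}K_2$.
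\end{proof}

\subsection{The building blocks}
Suppose that the components of an algebraically split link are partitioned into at least two classes. Call the link \emph{Brunnian} if deleting any one class leaves an unlink. When no partition is mentioned, the classes are the components.

\begin{lemma}\label{brunnian}
If $\L'$ and $\L''$ are Brunnian, and $\{c'\}$ and $\{c''\}$ are classes, then their splice is Brunnian with respect to the remaining classes.
\end{lemma}

\begin{proof}
Delete a class from $P'$. The exterior of $c'$ is then a solid torus which contains the rest of $P'$ as an unlink in a ball. Its meridian disc is glued to the meridian of $c''$. So we obtain the split union of this unlink and the unlink $P''$. The other case is symmetric.
\end{proof}

\begin{proposition}\label{selector}
For all $m\ge3$ and $N\ge1$, there is an $m$-component Brunnian link of level $\m^N$.
\end{proposition}

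\begin{proof}
Start with the link of Corollary \ref{levels}(3). Take $c'=G_1$, and let $G_2$ be the chosen component of $P'$, so that $\rho$ kills $\xi_{12}$. Then Corollary \ref{levels}(2) applies. Together with Lemma \ref{brunnian}, it gives a three-component Brunnian link $G$ of level $\m$.

A Brunnian link is the closure of a string link all of whose proper sub-string links are trivial \cite{Ha}; see also \cite{MY}. Let $\gamma$ be such a string link for $G$. The closure of $\gamma^N$ is Brunnian, and is obtained by fusions from the split union of $N$ copies of $G$. By Lemma \ref{fusion}, it has level $\m^N$. This settles the case $m=3$.

To pass from $m$ to $m+1$, splice Brunnian links of level $\m^{N+1}$ with $m$ and with $3$ components. The result is Brunnian, and has level $\m^N$ by Corollary \ref{levels}(1).
\end{proof}

\begin{lemma}\label{block}
For every $r\ge1$ there is a link $Q_r=P\cup c$, where $P$ has $r$ components, with the following properties.
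\begin{enumerate}
\item It is Brunnian with respect to the classes $P$ and $\{c\}$.
\item The components of $P$ bound disjoint genus one surfaces in $S^3\setminus c$.
\item It has a level $I$ with $I[0]\subseteq\m_1\m_2\cdots\m_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_1=P_1\cup c$ be the splice of the Whitehead link $\L'=\L_1$ and $\L''=\L_3$, where $P_1$ comes from the Whitehead link. It is Brunnian. The knot $P_1$ bounds a genus one surface in the exterior of the other Whitehead component, hence in $S^3\setminus c$. By \eqref{twobridge} and Corollary \ref{levels}(2), $Q_1$ has level $\m_1+\m_c^2$.

Let $Q_r$ be the connected sum of $r$ copies of $Q_1$ along $c$, formed away from the surfaces. Then (1) and (2) hold. By Lemma \ref{fusion}, $Q_r$ has level $I=\prod_j(\m_j+\m_c^2)$. By \eqref{slice}, $I[0]$ lies in the sum of the ideals $U^{|T|}\prod_{j\notin T}\m_j$ over $T\subseteq\{1,\dots,r\}$. Since $U\in\m_j$ for all $j$, this gives (3).
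\end{proof}

\begin{proposition}\label{core}
Let $m\ge3$ and $r_1,\dots,r_m\ge1$. There is a Brunnian link $\widetilde\L$ with classes $P^1,\dots,P^m$ of sizes $r_1,\dots,r_m$, with the following properties.
\begin{enumerate}
\item All its components bound disjoint genus one surfaces in $S^3$.
\item It has level $I_1+\dots+I_m$, where $I_a=\prod_{j\in P^a}\m_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N_a=2^{m-a}r_1$, and let $J$ be an $m$-component Brunnian link of level $\m^{N_0}$. For $a=1,\dots,m$ in turn, splice $\L'=Q_{r_a}$ to the $a$th component of $J$. Every link in this process is Brunnian by Lemma \ref{brunnian}, so the splices are defined. Property (1) follows from Lemma \ref{block}(2).

Let $\n_a$ be the ideal generated by $U$ and by the variables of the components of $J$ that remain after $a$ steps. We claim that the link then has level
$$I_1+\dots+I_a+\n_a^{N_a}.$$
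This holds for $a=0$. At step $a$, let $W,Z$ be the variables of the component being used. The ideal $\n_{a-1}^{2N_a}$ is generated by monomials $\mu W^pZ^q$ with $p+q\le2N_a$ and $\mu\in\n_a^{2N_a-p-q}$. Since $\max(p,q-1)\ge(p+q-1)/2$, formula \eqref{slice} gives $\n_{a-1}^{2N_a}[1]\subseteq\n_a^{N_a}$. The operation $[1]$ does not change $I_1,\dots,I_{a-1}$. So the claim follows from Corollary \ref{levels}(1) and Lemma \ref{block}(3).

At the end, $\n_m^{N_m}=(U^{r_1})\subseteq I_1$, which proves (2).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
If $h=0$, take the unlink. Assume that $h\ne0$. Let $\v,\g\in\N^n$, and put $\bm w=\v+2\sum_if_{g_i}(v_i)\bm e_i$, so that $w_i\ge g_i$ for all $i$. Since $h$ is gentle,
$$h(\v)\le h(\bm w)+F_{\g}(\v)\le h(\g)+F_{\g}(\v),$$
with equality when $\g=\v$. By Dickson's lemma, the set of pairs $(\g,h(\g))$ has finitely many minimal elements in $\N^{n+1}$. List them as $(\g^a,k_a)$ for $1\le a\le m$, with repetitions if necessary so that $m\ge3$. As $h$ and the $F_{\g}$ are even in each variable,
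\begin{equation}\label{min}
h=\min_a\,(F_{\g^a}+k_a)\qquad\text{on }\Z^n.
\end{equation}
No pair is zero, and at least one $k_a$ is zero.

Take $\widetilde\L$ as in Proposition \ref{core}, with $r_a=k_a+\sum_ig_i^a$. Add a split unlink $O_1\cup\dots\cup O_n$. For each $a$ and $i$, fuse $g_i^a$ of the components of $P^a$ to $O_i$. This leaves a set $T_a$ of $k_a$ components of $P^a$ untouched. Call the resulting link $\L^+$. By Lemma \ref{fusion}, it has level
$$\sum_a\m^{\g^a}\prod_{j\in T_a}\m_j.$$
Lemma \ref{lower} and \eqref{min} then give $h_{\L^+}(\v,\bm0)\ge h(\v)$.

Fix $a$. Cap off the components of $P^a$ by pushing their genus one surfaces slightly into $B^4$. What remains of $\widetilde\L\sqcup O$ is an unlink, which we cap off by discs at a deeper level. Adding the fusion bands, we see that $\L^+$ bounds disjoint surfaces. Their genera are $\g^a$ on the first $n$ components, $1$ on the components of $T_a$, and $0$ on all the others.

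The union $T=\bigcup T_a$ misses a class, so it is an unlink. Let $\L\subset S^3$ be obtained from $\L^+$ by $+1$-surgery on $T$. Lemma \ref{blowdown} gives
$$h\le h_\L\le F_{\g^a}+k_a\qquad\text{for every }a.$$
Thus $h_\L=h$ by \eqref{min}.

Condition (1) implies (2) by Theorem \ref{liu}, and (2) implies (3) because $F_{\g}(\g)=0$. Suppose that $h(\g)=0$. Then $\g\ge\g^a$ coordinatewise for some $a$ with $k_a=0$. The genus one surfaces for $P^a$ and all the fusion bands are disjoint from $T$, so they survive the surgery. Deleting $P^a$ from $\widetilde\L\sqcup O$ leaves an unlink containing $T$, and surgery on $T$ again leaves an unlink. The construction of surfaces above therefore applies to $\L$, and shows that $\g^a\in\G(\L)$. Adding trivial handles gives $\g\in\G(\L)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{optimal} and \ref{nobetter}]
Let $\G$ be nonempty and upward closed. The function $\min_{\g\in\G}F_{\g}$ is gentle, and its zero set in $\N^n$ is $\G$. Theorems \ref{main} and \ref{liu} now give Corollary \ref{optimal}. For Corollary \ref{nobetter}, apply this to the set $\{\g\mid h_\L\le F_{\g}\}$, which is upward closed and contains $\G(\L)$.
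\end{proof}

\section{Examples}\label{examples}

\subsection{Sets of genera}

\begin{example}
Let $\G$ be generated by $(g,0)$ and $(0,g)$. We obtain a link with $h_\L(\v)=\min(f_g(v_1),f_g(v_2))$. Either component can be capped by a disc if the other has genus $g$, but every system of surfaces has a component of genus at least $g$. By contrast, $\G(\L_g)$ contains every vector with $g_1+g_2=g$ \cite[Example 4.1]{Liu}.
\end{example}

\begin{example}
Let $\G$ be generated by $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. Each of these vectors forces $h_\L(\bm0)\le2$. Corollary \ref{optimal} gives a link with all three systems of surfaces for which $h_\L(\bm0)=2$.
\end{example}

\subsection{$L$-space links}

\begin{proof}[Proof of Theorem \ref{lspace}]
Let $\mathcal M_0=L_1\cup L_2$ be the closure of the braid $\Delta^2\sigma_1\cdots\sigma_{p-1}$ on $p+1$ strands, where $\Delta^2$ is the full twist. Here $L_1=T_{p,p+1}$, the component $L_2$ is unknotted, and the linking number is $p$. This is the link of the singularity $x(y^p-x^{p+1})=0$, so it is an $L$-space link \cite{GN2}.

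Inserting $\sigma_p$ is a fusion from $\mathcal M_0$ to $T=T_{p+1,p+2}$. Let $D$ be a small disc which contains the core of the band and is transverse to the band. It meets $L_1$ and $L_2$ once each, with opposite signs, and the fused knot misses it. Let $\mathcal M_j$ be obtained by $-1/j$-surgery on $c=\partial D$. This link has linking number $p-j$, and it still has a fusion to $T$. Hence $\mathcal M_p$ is algebraically split. Disjoint surfaces for $\mathcal M_p$, together with the band, form a surface for $T$ of the same total genus. By \cite{KM},
$$g_4(\mathcal M_p)\ge g_4(T)=\binom p2+p.$$

Next we show that $\mathcal M_p$ is an $L$-space link. Take large framings $q_1,q_2$ on $\mathcal M_0$, with linking matrix $\Lambda$, and put $q=q_1+q_2+2p$. Let $Y_r$ be the result of performing in addition $r$-surgery on $c$. Then $Y_\infty$ is an $L$-space. Sliding $L_1$ over $L_2$ and cancelling $L_2$ against $c$ shows that $Y_0=S^3_q(T)$, which is also an $L$-space. The manifold $Y_{-1/j}$ is $(q_1+j,q_2+j)$-surgery on $\mathcal M_j$, and
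$$|H_1(Y_{-1/j})|=\det\Lambda+jq.$$
Apply \cite[Proposition 2.1]{OS2} to the triads of slopes $-1/j$, $0$, $-1/(j+1)$. By induction on $j$, every $Y_{-1/j}$ is an $L$-space.

Let $\L$ be $\mathcal M_p$ with $L_2$ reversed. It is an $L$-space link with the same 4-genus. It is obtained from the unlink by one positive full twist along a curve with linking numbers $(p,-1)$, followed by $p$ positive full twists along curves with linking numbers $(1,1)$. So there are annuli from the unlink to $\L$ as in Theorem \ref{tqft}(2). In terms of the exceptional spheres $E_0,\dots,E_p$, their classes are
$$\Sigma_1=pE_0+E_1+\dots+E_p,\qquad\Sigma_2=-E_0+E_1+\dots+E_p.$$
Take $\kappa(E_i)=-1$ for all $i$. The generator of the homology of the unlink maps to a non-torsion class with $\gr=0$ and Alexander grading
$$\left(\frac{-2p+p^2+p}{2},\ \frac{1-p+1+p}{2}\right)=\left(\binom p2,1\right).$$
Therefore $h_\L$ vanishes at this point.
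\end{proof}

\end{document}
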